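# Trivializing group actions by multiplying isomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galindo proved that a categorical action of a group $G$ on a monoidal category $\mathcal C$, by functors isomorphic to the identity, is trivializable exactly when a class in $H^2(G,\operatorname{Aut}_\otimes(\mathrm{Id}_{\mathcal C}))$ vanishes. He also classified the trivializations. We prove this theorem from the definitions, using one associative product and no transport of structure. The same product gives his correspondence between trivialized braided crossed categories and graded braided categories. It also shows that, for a faithfully graded braided crossed tensor category, the obstruction cocycle is symmetric.

## 1. Introduction

### Definitions

We write $\circ$ or juxtaposition for vertical composition of natural transformations, and $*$ for horizontal composition. For $\alpha:F\to F'$ and $\beta:H\to H'$,

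$$
(\alpha*\beta)_X=\alpha_{H'X}\circ F(\beta_X)=F'(\beta_X)\circ\alpha_{HX}. \tag{1}
$$

Both compositions are associative and preserve monoidal natural isomorphisms. They satisfy the interchange law $(\alpha'\alpha)*(\beta'\beta)=(\alpha'*\beta')(\alpha*\beta)$.

An *action* $T$ of a group $G$ on a monoidal category $\mathcal C$ consists of monoidal autoequivalences $T_g$ and monoidal natural isomorphisms $J_{g,h}:T_{gh}\to T_gT_h$ such that

$$
(J_{g,h}*1_{T_k})\circ J_{gh,k}=(1_{T_g}*J_{h,k})\circ J_{g,hk}. \tag{2}
$$

A *trivialization* is a family of monoidal natural isomorphisms $\eta_g:T_g\to\mathrm{Id}_{\mathcal C}$ such that

$$
\eta_{gh}=(\eta_g*\eta_h)\circ J_{g,h}.
$$

Unit constraints impose no further condition; see the remark in §2.

Let $K=\operatorname{Aut}_\otimes(\mathrm{Id}_{\mathcal C})$ be the group of monoidal natural automorphisms of the identity. Cohomology is taken for the trivial action of $G$ on $K$. The coboundary of a function $u:G\to K$ is $\delta u(g,h)=u_gu_hu_{gh}^{-1}$.

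### The main theorem

**Theorem 1** (Galindo [G, Theorem 2.4]). *Suppose there are monoidal natural isomorphisms $\chi_g:T_g\to\mathrm{Id}_{\mathcal C}$ for all $g\in G$. Define $b(g,h)=b_\chi(g,h)\in K$ by*

$$
\chi_{gh}=b(g,h)\circ(\chi_g*\chi_h)\circ J_{g,h}.
$$

1. *The group $K$ is abelian, $b$ is a 2-cocycle, and $O(T)=[b]\in H^2(G,K)$ is independent of $\chi$.*
2. *The action $T$ is trivializable if and only if $O(T)=0$.*
3. *In that case the trivializations form a nonempty torsor over $\operatorname{Hom}(G,K)$.*

This $b$ is the cocycle of [G], where $J_{g,h}^{-1}$ is denoted $\phi(g,h)$. No finiteness, linearity or strictness is assumed.

### Earlier work

The only earlier proof of Theorem 1 that I know is Galindo's. It applies a transport-of-structure lemma, [G, Lemma 2.3], to the monoidal functor $T$ from $G$ to the monoidal category of autoequivalences of $\mathcal C$. This produces a second, equivalent action whose functors are all the identity. The cocycle equation is then read from the coherence diagram of the second action. That this diagram commutes is part of the lemma, whose proof is left as an exercise. Transport of actions is also described in [GRW, §2.1].

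Galindo's companion theorem, [G, Theorem 3.2], identifies trivialized braided crossed categories with graded braided categories. Its verification is not written out there. The underlying observation also appears in [JMPP].

The ideas used below are classical. Multiplying isomorphisms between an object and its translates is the idea behind Mumford's theta groups [M]. Deriving a cocycle equation from associativity goes back to Schur and Schreier. The commutativity of $K$ is the Eckmann–Hilton argument. In the setting of braided fusion categories, Bischoff, Jones, Lu and Penneys [BJLP] identify equivariant structures on a connected étale algebra with splittings of a group extension, which they construct by induction to the equivariantization.

### What is new

* **A simpler proof of Theorem 1 (§2).** The original proof is short once its lemma is granted. Ours removes that lemma, the second action, and the notion of equivalence of actions. It uses two one-line identities for a product, followed by cancellation in $K$. It cites no result and leaves no verification to the reader.
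* **A complete proof of the companion theorem (§3).** It uses the same product and does not strictify the action.
* **A refinement (§4).** For faithfully graded braided crossed tensor categories, the product is commutative. For a finitely generated abelian grading group, trivializability can therefore be tested one cyclic factor at a time. This is not in [G], and I have not seen it in this generality.

The worked examples of [G], pointed and Tambara–Yamagami categories, are not recomputed here.

## 2. Proof of Theorem 1

Let $E_g$ be the set of monoidal natural isomorphisms $T_g\to\mathrm{Id}_{\mathcal C}$. The group $K$ acts on $E_g$ by composition. Given $x,x'\in E_g$, there is exactly one $u\in K$ with $x'=ux$, namely $u=x'x^{-1}$.

For $x\in E_g$ and $y\in E_h$, put

$$
x\cdot y=(x*y)\circ J_{g,h}\ \in E_{gh}.
$$

For $z\in E_k$ and $u,v\in K$ we then have

$$
(x\cdot y)\cdot z=x\cdot(y\cdot z), \tag{A}
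$$

$$
(ux)\cdot(vy)=uv\,(x\cdot y). \tag{B}
$$

Indeed, by interchange, the two sides of (A) are the two sides of (2) followed by $x*y*z$. Formula (1) gives $u*v=uv=vu$. So $K$ is abelian, and interchange gives $(ux)*(vy)=uv\,(x*y)$, which proves (B).

The definition of $b$ now reads $\chi_{gh}=b(g,h)\,(\chi_g\cdot\chi_h)$. Expand $\chi_{ghk}$ in two ways, using (B):

$$
b(gh,k)\,b(g,h)\,\big((\chi_g\cdot\chi_h)\cdot\chi_k\big)
=\chi_{ghk}
=b(g,hk)\,b(h,k)\,\big(\chi_g\cdot(\chi_h\cdot\chi_k)\big).
$$

By (A) the triple products cancel, so $b$ is a 2-cocycle.

Every family in $\prod_gE_g$ equals $u\chi=(u_g\chi_g)_g$ for a unique function $u:G\to K$. By (B),

$$
u_{gh}\chi_{gh}=u_{gh}u_g^{-1}u_h^{-1}\,b(g,h)\,\big((u_g\chi_g)\cdot(u_h\chi_h)\big),
$$

that is, $b_{u\chi}=b_\chi\,(\delta u)^{-1}$. This proves part 1.

The family $u\chi$ is a trivialization exactly when $b_{u\chi}=1$, that is, when

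$$
\delta u=b_\chi .
$$

This equation has a solution exactly when $O(T)=0$. Its solutions then form a coset of $\ker\delta=\operatorname{Hom}(G,K)$. This proves parts 2 and 3. $\square$

**Remark (units).** One may include in the action a unit isomorphism $\iota:\mathrm{Id}_{\mathcal C}\to T_e$, whose axioms give $J_{e,e}=\iota*1_{T_e}$. Every trivialization is compatible with it. Indeed,

$$
\eta_e=\eta_e\cdot\eta_e=(\eta_e\iota)*\eta_e=(\eta_e\iota)\,\eta_e,
$$

so $\eta_e\iota=1$.

## 3. From trivializations to braidings

Let $A$ be an abelian group. As in [G], we suppress the associativity constraints of $\mathcal C$. We write $XY$ for the object $X\otimes Y$, and $t^g_{Y,Z}:T_g(YZ)\to T_g(Y)T_g(Z)$ for the monoidal structure of $T_g$.

A *braided $A$-crossed category* is an $A$-graded monoidal category $\mathcal C=\coprod_g\mathcal C_g$ with a degree-preserving action $T$ of $A$ and natural isomorphisms

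$$
c_{X,Z}:XZ\to T_g(Z)X\qquad(X\in\mathcal C_g,\ Z\in\mathcal C).
$$

These satisfy

$$
(t^g_{Y,Z}\otimes1)\,c_{X,YZ}=(1\otimes c_{X,Z})(c_{X,Y}\otimes1), \tag{3}
$$

$$
((J_{g,h})_Z\otimes1)\,c_{XY,Z}=(c_{X,T_hZ}\otimes1)(1\otimes c_{Y,Z}), \tag{4}
$$

where $Y$ is arbitrary in (3) and $Y\in\mathcal C_h$ in (4). One also requires that $T_k(c_{X,Z})$ agree with $c_{T_kX,T_kZ}$ under the identifications given by $t$ and $J$. This last axiom is automatic for the trivial action, and we never use it otherwise. In the linear setting the coproduct is a direct sum, and formulas for homogeneous objects are extended additively.

Following [G], define a 2-category $\mathbf T_A$ as follows.

* Its objects are braided $A$-crossed categories with a trivialization $\eta$.
* Its 1-morphisms are graded monoidal functors $F$, with structure maps $F_2(X,Y):F(XY)\to F(X)F(Y)$, such that for all $X\in\mathcal C_g$ and $Y\in\mathcal C$,

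$$
\big((\eta'_g)_{FY}\otimes1\big)\,c'_{FX,FY}\,F_2(X,Y)
=\big(F((\eta_g)_Y)\otimes1\big)\,F_2(T_gY,X)\,F(c_{X,Y}). \tag{5}
$$

* Its 2-morphisms are monoidal natural isomorphisms.

Let $\mathbf B_A$ be the 2-category of $A$-graded braided monoidal categories, graded braided functors and monoidal natural isomorphisms.

**Theorem 2** (Galindo [G, Theorem 3.2]). *For an object of $\mathbf T_A$, the maps*

$$
\sigma_{X,Z}=((\eta_g)_Z\otimes1)\,c_{X,Z}\qquad(X\in\mathcal C_g)
$$

*form a braiding. This assignment is a biequivalence $\Phi:\mathbf T_A\to\mathbf B_A$. In fact, $\Phi$ is surjective on objects and is the identity on Hom-categories.*

*Proof.* For any $x\in E_g$ and $X\in\mathcal C_g$, define the natural isomorphism

$$
\sigma^x_{X,Z}=(x_Z\otimes1)\,c_{X,Z}:XZ\to ZX.
$$

Follow both sides of (3) by $x_Y\otimes x_Z\otimes1_X$. Since $x$ is monoidal, this gives

$$
\sigma^x_{X,YZ}=(1\otimes\sigma^x_{X,Z})(\sigma^x_{X,Y}\otimes1). \tag{6}
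$$

Now let $y\in E_h$ and $Y\in\mathcal C_h$. Follow both sides of (4) by $(x*y)_Z\otimes1_{XY}$, where $(x*y)_Z=x_Z\,T_g(y_Z)$. Naturality of $c_{X,-}$ with respect to $y_Z$ gives

$$
\sigma^{x\cdot y}_{XY,Z}=(\sigma^x_{X,Z}\otimes1)(1\otimes\sigma^y_{Y,Z}). \tag{7}
$$

Take $x=\eta_g$ and $y=\eta_h$. Then $x\cdot y=\eta_{gh}$, so (6) and (7) are the two hexagon axioms for $\sigma$.

By naturality of $F_2$, equation (5) says

$$
\sigma'_{FX,FY}\,F_2(X,Y)=F_2(Y,X)\,F(\sigma_{X,Y}).
$$

This is exactly the condition that $F$ be braided. The 2-morphisms agree by definition, so $\Phi$ is the identity on Hom-categories.

Finally, give any graded braided category the trivial action, take $c$ to be its braiding, and take $\eta_g=1$. This is an object of $\mathbf T_A$ whose image is the given category. $\square$

The construction does not change the underlying graded monoidal category. Theorem 2 therefore also holds when both sides are restricted to tensor categories, or both to fusion categories.

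## 4. The obstruction of a braided crossed category is symmetric

Under the hypothesis of Theorem 1, the disjoint union $E=\bigsqcup_gE_g$ is a group. To see this, note that left and right multiplication by $x\in E_g$ are $K$-equivariant maps $E_h\to E_{gh}$ and $E_h\to E_{hg}$, by (B). Equivariant maps between torsors are bijective, and a nonempty semigroup with bijective translations is a group.

By (B), the map $u\mapsto u1_E$ identifies $K$ with the central subgroup $E_e$. We obtain a central extension

$$
1\longrightarrow K\longrightarrow E\longrightarrow G\longrightarrow1 .
$$

Its homomorphic sections are, by definition, the trivializations of $T$.

Consider the following condition on a grading.

**(F)** Each $\mathcal C_g$ contains an object $X$ for which the functor $-\otimes X$ is faithful.

This holds for every faithful grading of a rigid abelian tensor category with simple unit. In such a category, coevaluation embeds $\mathbf 1$ in $X\otimes X^*$ whenever $X\ne0$, and tensoring is exact. Hence $f\otimes1_X=0$ implies $f=0$.

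**Theorem 3.** *Let $A$ be abelian and let $\mathcal C$ be a braided $A$-crossed category satisfying (F). Suppose that every $T_g$ is monoidally isomorphic to the identity.*

1. *The group $E$ is abelian. Thus $b(g,h)=b(h,g)$, and $O(T)$ lies in the subgroup $\operatorname{Ext}^1_{\mathbb Z}(A,K)\subseteq H^2(A,K)$ of symmetric classes.*
2. *If $A=\bigoplus_iA_i$, then restriction is a bijection from trivializations of $T$ to families of trivializations of the actions $T|_{A_i}$.*
3. *Suppose $A=\bigoplus_i\langle a_i\rangle$. For each $a_i$ of finite order $n_i$, choose $x_i\in E_{a_i}$. Then $T$ is trivializable if and only if each $x_i^{n_i}\in E_e\cong K$ is an $n_i$-th power in $K$. In particular, $T$ is trivializable if $A$ is free abelian.*

*Proof.* Let $x\in E_g$ and $y\in E_h$. Choose $X\in\mathcal C_g$ and $Y\in\mathcal C_h$ as in (F). Put $s=\sigma^x_{X,Y}:XY\to YX$, an isomorphism in $\mathcal C_{gh}$. For every object $Z$,

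$$
\begin{aligned}
\sigma^{y\cdot x}_{YX,Z}\,(s\otimes1)
&=(\sigma^y_{Y,Z}\otimes1)\,\sigma^x_{X,YZ} &&\text{by (7) and (6)}\\
&=\sigma^x_{X,ZY}\,(1\otimes\sigma^y_{Y,Z}) &&\text{by naturality}\\
&=(1\otimes s)\,\sigma^{x\cdot y}_{XY,Z} &&\text{by (6) and (7)}\\
&=\sigma^{x\cdot y}_{YX,Z}\,(s\otimes1) &&\text{by naturality.}
\end{aligned}
$$

Cancelling the isomorphisms $s\otimes1$ and $c_{YX,Z}$ leaves

$$
(y\cdot x)_Z\otimes1_{YX}=(x\cdot y)_Z\otimes1_{YX}.
$$

By (F), $y\cdot x=x\cdot y$. Since $\chi_{gh}=b(g,h)(\chi_g\cdot\chi_h)$, the cocycle $b$ is symmetric. This proves part 1.

Because $E$ is abelian, a homomorphism $\bigoplus_iA_i\to E$ is the same as a family of homomorphisms $A_i\to E$. It is a section exactly when each member of the family is. This proves part 2.

A homomorphic section over $\langle a_i\rangle$ is determined by its value at $a_i$. If $a_i$ has infinite order, any value in $E_{a_i}$ is allowed. Otherwise the value $ux_i$, with $u\in K$, is allowed exactly when $u^{n_i}x_i^{n_i}=1_E$. Together with part 2, this proves part 3. $\square$

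For $\mathrm{Vec}_A^\omega$ with $A$ finite, abelian extensions of this kind appear in Mason and Ng's work on twisted quantum doubles [MN]. Davydov and Nikshych [DN] develop a different obstruction theory for graded braided extensions, using Eilenberg–Mac Lane cohomology.

**Condition (F) cannot be dropped.** Let $A=(\mathbb Z/2)^2$, and place the braided category of complex representations of $\mathbb Z/2$ entirely in degree $e$. Here $K=\{\pm1\}$, acting by that sign on the nontrivial simple object. Take $T_g=\mathrm{Id}$ and $J_{g,h}=(-1)^{g_1h_2}\in K$.

The crossed braiding axioms involve only $J_{g,e}=J_{e,g}=1$, so they hold. The action is trivial on each coordinate factor of $A$. But $b(g,h)=(-1)^{g_1h_2}$ is not symmetric, so it is not a coboundary, and $T$ is not trivializable.
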